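\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\title{Sharp smoothness of global linearizations without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An asymptotically stable system is known to be conjugate on its basin to any stable linear system $\dot y=Ay$ of the same dimension $n$, by a homeomorphism that is smooth away from the equilibrium if $n\neq5$. We give spectral conditions under which the conjugacy can be made $C^k$ on the whole basin, equilibrium included. For smooth systems and nonresonant $A$ they are also necessary. A local version allows unstable directions. For $n=5$ we show that the least Hausdorff dimension of the set where a conjugacy fails to be a local diffeomorphism is $0$, $1$, or $3$, according as the $4$-sphere of orbits is standard, exotic and invertible, or noninvertible. A $C^4$ conjugacy to some linear system exists, for smooth systems, exactly in the first two cases.
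\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $x_*$ be an equilibrium of the differential equation
\begin{equation}\label{eq:ode}
\dot x=f(x)
\end{equation}
on an $n$-dimensional $C^\infty$ manifold $M$. Building on work of Coleman \cite{Col65} and of Gr\"une, Sontag, and Wirth \cite{GSW99}, Kvalheim and Sontag proved the following without assuming hyperbolicity \cite[Thm~2]{KS25}. If $f$ is complete and $x_*$ is asymptotically stable, then for every Hurwitz matrix $A$ some homeomorphism $h$ of the basin onto $\R^n$ turns \eqref{eq:ode} into $\dot y=Ay$. If the flow is $C^k$ and $n\ne5$, then $h$ can be taken to be a $C^k$-diffeomorphism away from $x_*$. This theorem gives only continuity at $x_*$, gives only continuity anywhere if $n=5$, and allows no unstable directions.

This paper addresses all three restrictions. Let $\lambda_1\le\dots\le\lambda_n$ and $a_1\le\dots\le a_n$ be the negatives of the real parts of the eigenvalues of $Df(x_*)$ and of $A$. We show that the conjugacy above is $C^k$ at $x_*$ if $a_1>k\lambda_n$. In particular, it is $C^\infty$ everywhere if $f$ is $C^\infty$ and $Df(x_*)$ has purely imaginary spectrum. If $Dh$ may degenerate away from $x_*$ too, the weaker inequalities $a_i>k\lambda_i$ suffice, provided the center dimension is not $5$. For every smooth system and every nonresonant $A$, each condition is also necessary for its conclusion.

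For $n=5$, the diffeomorphism statement is equivalent to the smooth $4$-dimensional Poincar\'e conjecture \cite[Prop.~1]{KS25}, and counterexamples to that conjecture have just been announced \cite{Ope26} (see \cite{Ver26}). We prove a substitute that holds for all systems: $h$ can be made a diffeomorphism off a closed invariant set of Hausdorff dimension at most $3$. We also identify the systems for which $3$ can be lowered, and those for which $h$ can be made $C^4$. None of our proofs uses \cite{Ope26}.

Previous extensions of \cite{KS25} treat families \cite{Kva25} and semiflows \cite{Jon25}. Coordinate changes that are $C^1$ with zero derivative at $x_*$ were used in \cite{GSW99} to achieve exponential stability, rather than linearity. For hyperbolic sinks there is an extensive theory of smooth conjugacy to $Df(x_*)$ itself \cite{Ste57,KR21,KL26}, and our necessity proofs begin with the uniqueness argument of \cite{Ste57,KR21}. Ratios of decay rates are familiar as H\"older exponents of conjugacies (see \cite{Zgl14} and its references), and it has been observed that a conjugacy can be more regular than its inverse \cite{LPX22}. Our $5$-dimensional results rest on Quinn's handle straightening theorem \cite{Qui82} and on the ideas of Scharlemann and Siebenmann about $C^\infty$ homeomorphisms \cite{SS74}.

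Theorem~\ref{th:local} is local and allows unstable directions, Theorems~\ref{th:global} and \ref{th:rates} are global, and Theorem~\ref{th:five} concerns $n=5$. For diagonal $A$ the components of $h$ are Koopman eigenfunctions, so the results say which nonresonant eigenvalues can belong to $n$ real $C^k$ eigenfunctions that together determine the state.

\section{Results}\label{sec:results}

A \emph{$C^k$ homeomorphism} is a homeomorphism that is a $C^k$ map. Its inverse need not be differentiable. We write $J$ for the linearization at $x_*$ and $c$ for the number of eigenvalues of $J$ on the imaginary axis, always counting multiplicity. The local result comes first.

\begin{Th}\label{th:local}
Let $f\in C^k$ with $1\le k<\infty$. Assume that $x_*$ is asymptotically stable within a $C^k$ local center-stable manifold, of dimension $s$, and that $(s,c)\ne(5,5)$. Let $\Lambda$ be the largest absolute value of the real part of an eigenvalue of $J$. Let $A\in\R^{n\times n}$ have $s$ eigenvalues with real part less than $-k\Lambda$ and $n-s$ with real part greater than $k\Lambda$. Then there is a $C^k$ homeomorphism $h$ from an open neighborhood of $x_*$ onto an open subset of $\R^n$ such that $Dh\cdot f=Ah$.
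\end{Th}

The hypotheses on $x_*$ hold at every hyperbolic equilibrium, whatever its resonances. With $h$ merely continuous, the conclusion follows from \cite{KS25} and the reduction principle \cite{Sho72}.

For the global results, let $\Phi$ be the flow of a complete uniquely integrable continuous vector field, with $\Phi\in C^k$ and $k\in\N_{\ge1}\cup\{\infty\}$. Let $x_*$ be asymptotically stable with basin $B$, and define $J$ by $D\Phi^t(x_*)=e^{Jt}$. Fix a proper strict $C^\infty$ Lyapunov function $V\colon B\to[0,\infty)$ \cite[Thm~3.2]{Wil69} and a nonzero level set $L$. The flow identifies $L$ with the space of nonconstant orbits in $B$, so its diffeomorphism type depends only on $\Phi$.

Fix a Hurwitz matrix $A\in\R^{n\times n}$. A \emph{linearizing homeomorphism} is a homeomorphism $h\colon B\to\R^n$ with
\begin{equation}\label{eq:conj}
h\circ\Phi^t=e^{At}\circ h\qquad(t\in\R).
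\end{equation}
The \emph{decay rates} of a matrix are the negatives of the real parts of its eigenvalues. Those of $J$ and $A$ are $0\le\lambda_1\le\dots\le\lambda_n$ and $0<a_1\le\dots\le a_n$. We call $A$ \emph{$k$-nonresonant} if no $a_i$ is a finite sum of at most $k$ of the $\lambda_j$, repetitions allowed. We use the convention $\infty\cdot0=0$.

\begin{Th}\label{th:global}
\textup{(a)} If $a_1>k\lambda_n$, then every linearizing homeomorphism that is $C^k$ on $B\setminus\{x_*\}$ is $C^k$ on $B$. If moreover $n\ne5$ or $L$ is diffeomorphic to $\Sph^4$, then there is a $C^k$ linearizing homeomorphism restricting to a $C^k$-diffeomorphism $B\setminus\{x_*\}\to\R^n\setminus\{0\}$.

\textup{(b)} Conversely, if a homeomorphism with the latter properties exists, $\Phi\in C^\infty$, and $A$ is $k$-nonresonant, then $a_1>k\lambda_n$.
\end{Th}

\begin{Th}\label{th:rates}
Assume that $\Phi\in C^\infty$, and let $k\in\N_{\ge1}\cup\{\infty\}$.

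\textup{(a)} If $c\ne5$ and
\begin{equation}\label{eq:rates}
a_i>k\lambda_i\qquad(i=1,\dots,n),
\end{equation}
then there is a $C^k$ linearizing homeomorphism.

\textup{(b)} Conversely, if there is a $C^k$ linearizing homeomorphism and $A$ is $k$-nonresonant, then \eqref{eq:rates} holds.
\end{Th}

\begin{Rem}
Suppose $n=2$, $\Phi\in C^\infty$, $(\lambda_1,\lambda_2)=(0,1)$, and $a_1,a_2\notin\N$. Whatever the nonlinear terms are, a $C^k$ linearizing homeomorphism exists exactly when $a_2>k$, and one with $Dh$ invertible off $x_*$ exists exactly when $a_1>k$. Nonresonance cannot be omitted from the converses, as a linear system with $A=J$ shows.
\end{Rem}

\begin{Rem}\label{rem:infty}
For finite $k$ the inequalities can always be met by choosing $A$. For $k=\infty$ there may be no suitable $A$ at all, even of larger size. Consider
\[
\dot x=-x^3,\qquad \dot y=-(1+x^2)y,
\]
and let $h$ be an $\R^N$-valued $C^\infty$ solution of $Dh\cdot f=Ah$ near $0$, with $A\in\R^{N\times N}$ arbitrary. Fix $m\ge1$ and let $h_i$ be the Taylor coefficient of $x^{2i}y^m$. Then
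\[
(A+mI)h_0=0,\qquad (A+mI)h_{i+1}=-(2i+m)h_i .
\]
So $(A+mI)^{N+1}h_N=0$, hence $(A+mI)^Nh_N=0$, hence $h_0=0$. Thus $\eta(y)=h(0,y)-h(0,0)$ is flat at $0$, and $\eta(y)=e^{-At}\eta(e^{-t}y)\to0$ as $t\to\infty$. Therefore $h$ is not injective.
\end{Rem}

When $n=5$, $L$ is a homotopy $4$-sphere. It is \emph{invertible} if $L\#L'$ is diffeomorphic to $\Sph^4$ for some $L'$. Equivalently, $L$ minus an open ball embeds smoothly in $\Sph^4$, and this implies that $L$ minus a point is diffeomorphic to $\R^4$ \cite{Maz59,Cer68}. The \emph{singular set} $S(h)$ of a linearizing homeomorphism consists of the points at which $h$ is not a local $C^k$-diffeomorphism. It is closed in $B$ and invariant. We write $\Haus^d$ for Hausdorff measure.

\begin{Th}\label{th:five}
Let $n=5$.

\textup{(a)} There is always a linearizing homeomorphism whose singular set has Hausdorff dimension at most $3$.

\textup{(b)} If $L$ is invertible, there is one that is $C^k$ on $B\setminus\{x_*\}$, hence on $B$ if $a_1>k\lambda_5$, and whose singular set lies in the union of $\{x_*\}$ and one orbit.

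\textup{(c)} If $L$ is not invertible, then every linearizing homeomorphism $h$ has $\Haus^3(S(h))>0$, and none is $C^4$ on a punctured neighborhood of $x_*$.

Consequently, the least Hausdorff dimension of $S(h)\cup\{x_*\}$ is $0$ if $L$ is standard, $1$ if $L$ is exotic and invertible, and $3$ otherwise.
\end{Th}

\begin{Rem}
Every homotopy $4$-sphere occurs as $L$ for a $C^\infty$ gradient flow \cite[proof of Prop.~1]{KS25}. The spheres announced in \cite[Thm~1.1]{Ope26} are not invertible (see the statement in \cite[\S1]{Ver26}). Granting that preprint, case (c) occurs, and the bound in (a) is optimal.
\end{Rem}

Our last result confines the $5$-dimensional difficulty to very degenerate equilibria. The case $c=0$ is \cite[Rem.~3]{KS25}.

\begin{Prop}\label{prop:center}
Let $n=5$ and $f\in C^1$. If $c\le3$, then $L$ is diffeomorphic to $\Sph^4$. If $c=4$, then $L$ is invertible.
\end{Prop}

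\section{Proofs}\label{sec:proofs}

We take the following facts from the proof of \cite[Thm~2]{KS25}. The map $(t,x)\mapsto\Phi^t(x)$ is a $C^k$-diffeomorphism $\R\times L\to B\setminus\{x_*\}$. By the work of Smale, Freedman, and Perelman, $L$ is homeomorphic to $\Sph^{n-1}$, and diffeomorphic to it if $n\ne5$. Let $E_A$ be a level ellipsoid of a quadratic Lyapunov function for $A$. Any homeomorphism $P\colon L\to E_A$ gives a linearizing homeomorphism
\begin{equation}\label{eq:hP}
h_P(x_*)=0,\qquad h_P(\Phi^t(x))=e^{At}P(x)\quad(x\in L,\ t\in\R).
\end{equation}
If $P$ is $C^k$, or a local $C^k$-diffeomorphism, near $x$, then so is $h_P$ along the orbit of $x$.

Two calculus lemmas will be used repeatedly. In both, $k$ is finite. The letter $C$ denotes constants that may change from line to line.

\begin{Lem}\label{lem:growth}
Let $G$ be an $\R^d$-valued $C^k$ map defined near $N\subset\R^d$. Assume that on $N$ its derivatives of orders $1,\dots,k$ are bounded and $\|DG\|\le e^\beta$, where $\beta>0$. Suppose that $p,G(p),\dots,G^{m-1}(p)\in N$, that $u$ is $C^k$ near $G^m(p)$, and that $u=e^{Am}\circ u\circ G^m$ near $p$. Then, with $C$ independent of $m$ and $p$,
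\[
\|D^lu(p)\|\le C\|e^{Am}\|\,e^{l\beta m}\max_{i\le l}\|D^iu(G^m(p))\|\qquad(0\le l\le k).
\]
\end{Lem}

\begin{proof}
We claim that $\|D^lG^j(p)\|\le Ce^{l\beta j}$ for $1\le l\le k$ and $j\le m$. This is clear for $l=1$. For $l\ge2$, the chain rule and induction on $l$ give
\[
\|D^lG^{j+1}(p)\|\le e^\beta\|D^lG^j(p)\|+Ce^{l\beta j},
\]
and the claim follows because $l\beta>\beta$. Now apply the chain rule to $u\circ G^m$.
\end{proof}

\begin{Lem}\label{lem:extend}
Let $u$ be a continuous map on an open subset of $\R^d$ that is $C^k$ off its zero set $Z$. If $D^lu(p)\to0$ for $1\le l\le k$ whenever $p\notin Z$ tends to a point of $Z$, then $u$ is $C^k$ and these derivatives vanish on $Z$.
\end{Lem}

\begin{proof}
For $q\in Z$ and nearby $p\notin Z$, let $q'$ be the point of $Z$ on the segment $[q,p]$ nearest to $p$. The mean value inequality on $[q',p]$ gives $u(p)=o(|p-q|)$. So $Du$ exists everywhere, vanishes on $Z$, and is continuous. Repeat this with $Du$ and the same set $Z$, and so on.
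\end{proof}

For the local theorem we assume Proposition~\ref{prop:center} and Lemma~\ref{lem:four}(b), which are proved independently below. The conjugacy records how an orbit enters and leaves a small block, in the spirit of Palis's tubular families \cite{Pal69}.

\begin{proof}[Proof of Theorem~\ref{th:local}]
We may assume that $f$ is complete on $\R^n=\R^s\times\R^{n-s}$, with flow $\Phi$ and coordinates $(x,z)$, that $x_*=0$, and that $J=J_-\oplus J_+$ and $A=A_-\oplus A_+$, where $J_+$ and $A_+$ are the unstable parts. If $s=0$ or $s=n$, omit what concerns the missing factor. Choose $\beta>\Lambda$ so that $e^{k\beta m}\|e^{A_-m}\|$ and $e^{k\beta m}\|e^{-A_+m}\|$ tend to $0$. Choose $\nu>0$ and an inner product making the factors orthogonal such that
\[
\|e^{\pm J}\|<e^\beta,\qquad\langle J_-x,x\rangle\le\nu|x|^2,\qquad\langle J_+z,z\rangle\ge4\nu|z|^2.
\]
Write the center-stable manifold as $z=w(x)$, with $w(0)=0$ and $Dw(0)=0$, and put $\zeta=z-w(x)$. Its invariance gives $\dot\zeta=(J_++o(1))\zeta$ near $0$. Hence, in a small ball about $0$, we have $\|D\Phi^{\pm1}\|\le e^\beta$, $\|Dw\|\le\frac12$, and $\frac d{dt}|\zeta|\ge3\nu|\zeta|$, and the difference $(\Delta x,\Delta z)$ of two distinct solutions satisfies
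\begin{equation}\label{eq:cones}
\begin{aligned}
\tfrac d{dt}|\Delta x|&\le2\nu|\Delta x|&&\text{when }|\Delta x|\ge|\Delta z|,\\
\tfrac d{dt}|\Delta z|&\ge3\nu|\Delta z|&&\text{when }|\Delta x|\le|\Delta z|.
\end{aligned}
\end{equation}
In particular the inequality $|\Delta x|\le|\Delta z|$ persists in forward time.

Let $V(x)$ be a strict $C^\infty$ Lyapunov function for the $C^k$ equation induced on $\{\zeta=0\}$. Choose $\eps$, and then $\delta$, so small that $N=\{V(x)\le\eps,\ |\zeta|\le\delta\}$ is a compact subset of the ball and $\dot V<0$ on $N\cap\{V=\eps\}$. Let $U=\{V<\eps,\ |\zeta|<\delta\}$. For $p\in U$, let $t_-(p),t_+(p)\in(0,\infty]$ be the lengths of time for which the backward and forward orbits stay in $U$. Backward orbits leave only through the face $V=\eps$, and forward orbits only through the face $|\zeta|=\delta$, transversely and away from the corner. So $t_\pm$ is continuous into $(0,\infty]$ and $C^k$ where finite.

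There is a $C^\infty$ homeomorphism $P_-$ from $\{V=\eps\}\subset\R^s$ to $E_{A_-}$. For $s=5$ this follows from Proposition~\ref{prop:center} and Lemma~\ref{lem:four}(b). Let $P_+$ be a diffeomorphism from the sphere $|\zeta|=\delta$ in $\R^{n-s}$ to $E_{-A_+}$. Define $h=(h_-,h_+)$ on $U$ by
\[
h_-(p)=e^{A_-t_-}P_-\bigl(x(\Phi^{-t_-}(p))\bigr),\qquad
h_+(p)=e^{-A_+t_+}P_+\bigl(\zeta(\Phi^{t_+}(p))\bigr),
\]
with $h_\pm=0$ where $t_\pm=\infty$. Then $h$ is continuous and satisfies \eqref{eq:conj} along orbit segments in $U$. By compactness of the faces and transversality, the derivatives of $h_\pm$ up to order $k$ are bounded on $\{t_\pm\le1\}$. Lemma~\ref{lem:growth}, with $G=\Phi^{\pm1}$ and $m=\lceil t_\pm\rceil-1$, shows that they tend to $0$ as $t_\pm\to\infty$. Thus $h\in C^k$ by Lemma~\ref{lem:extend}.

By invariance of domain it remains to prove injectivity. Suppose that $h(p)=h(p')$, so that $p$ and $p'$ have the same $t_-$ and $t_+$. We claim that $|\Delta x|\le|\Delta z|$ at time $0$. If $t_-<\infty$, this holds because $\Delta x=0$ at time $-t_-$.

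Suppose $t_-=\infty$. Let $q_T\in N\cap\{\zeta=0\}$ have the same $x$-coordinate as $\Phi^{-T}(p)$. Its forward orbit stays in $N$, and $\Phi^T(q_T)\to0$ as $T\to\infty$, since attraction is uniform on compact sets. Comparing this orbit with that of $\Phi^{-T}(p)$ and letting $T\to\infty$ gives $|x(p)|\le|z(p)|$, and hence $|z(p)|\le2|\zeta(p)|$. The same holds along the backward orbits of $p$ and $p'$, so both are $O(e^{-3\nu t})$ at time $-t$. If the claim failed, then $|\Delta x|>|\Delta z|$ at all negative times, and \eqref{eq:cones} would give $|\Delta x(-t)|\ge e^{-2\nu t}|\Delta x(0)|>0$. This contradiction proves the claim.

Finally, $\Delta\zeta=0$ at time $t_+$ if $t_+<\infty$, and otherwise $\zeta(p)=\zeta(p')=0$. In either case $|\Delta x|\le|\Delta z|\le\frac12|\Delta x|$ at some time $t\ge0$. Hence $p=p'$.
\end{proof}

The global theorems need a triangular form. Let $\mu_1<\dots<\mu_d$ be the distinct decay rates of $J$, and let $\R^n=X_1\oplus\dots\oplus X_d$ be the corresponding invariant splitting. For every $\eps>0$ there is an \emph{$\eps$-adapted} inner product: the $X_j$ are orthogonal, and $|\langle Jv,v\rangle+\mu_j|v|^2|\le\eps|v|^2$ on $X_j$. The next lemma says that the strong stable foliations have any finite smoothness. Its proof is the $C^r$ section argument of \cite{HPS77}, included to cover $\mu_1=0$.

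\begin{Lem}\label{lem:triangular}
If $\Phi\in C^\infty$ and $k<\infty$, there are $C^{k+1}$ coordinates $x_j\in X_j$ centered at $x_*$ in which
\[
\dot x_j=F_j(x_1,\dots,x_j)\quad(1\le j\le d),\qquad F\in C^k,\quad DF(0)=J.
\]
\end{Lem}

\begin{proof}
Use an $\eps$-adapted inner product with $(2k+7)\eps<\mu_{j+1}-\mu_j$ for all $j<d$. Cutting off the nonlinear terms in a chart, we may assume that $\Phi$ is a flow on $\R^n$, that $g=\Phi^1$ has bounded derivatives of all positive orders, and that $Df$ and $Dg$ are uniformly as close as we wish to $J$ and $e^J$. Since $\mu_1\ge0$, we may assume $\|Dg\|\le e^{2\eps}$.

Fix $j<d$, and put $X=X_1\oplus\dots\oplus X_j$ and $Z=X_{j+1}\oplus\dots\oplus X_d$. For linear $\xi\colon Z\to X$ with $\|\xi\|\le1$, let $\Gamma(p,\xi)$ be the linear map with graph $Dg(p)^{-1}(\operatorname{graph}\xi)$. In the linear case $\Gamma(p,\xi)=e^{-J}\xi e^J$. So we may assume that $\|\Gamma\|$ and $\|\partial_\xi\Gamma\|$ are at most $\theta=e^{\mu_j-\mu_{j+1}+3\eps}<1$. The sequence
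\[
\xi_0=0,\qquad\xi_{i+1}(p)=\Gamma(p,\xi_i(g(p)))
\]
converges uniformly to the unique fixed point $\xi$ of this recursion with $\sup\|\xi\|\le1$, and $\xi(0)=0$. If the derivatives of the $\xi_i$ of orders below $l$ are uniformly bounded, then
\[
\sup\|D^l\xi_{i+1}\|\le\theta e^{2l\eps}\sup\|D^l\xi_i\|+C.
\]
By induction they are uniformly bounded through order $k+2$. Thus $E_j=\operatorname{graph}\xi$ is a $g$-invariant $C^{k+1}$ distribution, and $D\xi$ is bounded. For small $t$, its pullback by $\Phi^t$ is another fixed point. So $E_j$ is invariant under the flow.

The Lie bracket induces a bounded $g$-invariant tensor $\omega\colon E_j\times E_j\to\R^n/E_j$. Identify $E_j$ with $Z$ and $\R^n/E_j$ with $X$. Then $Dg$ has norm at most $e^{-\mu_{j+1}+2\eps}$ on the former, and its inverse has norm at most $e^{\mu_j+2\eps}$ on the latter. Hence $\sup\|\omega\|\le e^{\mu_j-2\mu_{j+1}+6\eps}\sup\|\omega\|$, so $\omega=0$. Frobenius' theorem gives a $C^{k+1}$ submersion $\pi_j$ from a neighborhood of $0$ to $X$ that is the identity on $X$ and has $\ker D\pi_j=E_j$.

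Since $E_j(p)=\lim_iDg^i(p)^{-1}Z$, we have $E_1\supset E_2\supset\cdots$. Let $x_j$ be the $X_j$-component of $\pi_j$, with $\pi_d$ the identity. These are coordinates tangent to the identity at $0$, and $E_j=\ker(dx_1,\dots,dx_j)$. Invariance of the $E_j$ now gives the triangular form.
\end{proof}

Both converses start from the following observation. Let $k<\infty$, let $A$ be $k$-nonresonant, and let $h\in C^k$ satisfy \eqref{eq:conj}. Then
\begin{equation}\label{eq:jet}
\text{the $k$-jet of $h$ at $x_*$ vanishes.}
\end{equation}
Indeed $h(x_*)=0$, and a lowest nonzero Taylor term $Q$, of degree $l\le k$, would satisfy $Q\circ e^{Jt}=e^{At}\circ Q$. Some eigenvalue of $A$ would then be a sum of $l$ eigenvalues of $J$. Below, $\R^n=\bigoplus_aY_a$ is the $A$-invariant splitting by decay rates.

\begin{proof}[Proof of Theorem~\ref{th:global}]
The existence statement follows from the first sentence of (a), applied to \eqref{eq:hP} with $P$ a diffeomorphism. For the other statements it suffices to treat finite $k$.

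(a) Choose $\beta>\lambda_n$ with $k\beta<a_1$, and put $G=\Phi^{-1}$. In a chart with an adapted inner product, $\|DG\|\le e^\beta$ on a small sublevel set $N$ of $V$. For $p\in N\setminus\{x_*\}$, let $m$ be the least positive integer with $G^m(p)\notin N$. Then $G^m(p)$ lies in a fixed compact subset of $B\setminus\{x_*\}$, and $m\to\infty$ as $p\to x_*$. Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:decay}
\|D^lh(p)\|\le C\|e^{Am}\|e^{l\beta m}\qquad(0\le l\le k).
\end{equation}
The right side tends to $0$, so Lemma~\ref{lem:extend} applies.

(b) Put $a=a_1$ and $\mu=\lambda_n$. If the conclusion fails, then $a<k\mu$ by nonresonance, and $l_0\mu<a<(l_0+1)\mu$ for some integer $0\le l_0<k$. Let $\phi$ be the $Y_a$-component of $h$. In the coordinates of Lemma~\ref{lem:triangular}, write $y=(x_1,\dots,x_{d-1})$ and $z=x_d$. We show that $D\phi(0,z)=0$ for small $z$, which contradicts the invertibility of $Dh$ off $x_*$.

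Let $\mathcal P$ be the space of polynomial maps $X_d\to Y_a$ of degree at most $k$. For $p=(y,z)$, let $T(p)\in\mathcal P$ be the Taylor polynomial of $\phi(y,z+\cdot)$, and let $T'(p)$ be its part of degree at most $l_0$. The map $g=\Phi^1$ permutes the fibers $y=\text{const}$, and $\phi=e^A\circ\phi\circ g^{-1}$. Therefore
\[
T(g(p))=\mathcal M(p)T(p),
\]
where the linear map $\mathcal M(p)$ is given by composing with $e^A$ and with the fiberwise $k$-jet of $g^{-1}$. It is continuous in $p$.

The map $\mathcal M(0)$ preserves the filtration of $\mathcal P$ by order of vanishing, and its eigenvalues on the quotient of degree $l$ have modulus $e^{l\mu-a}$. So it is hyperbolic, and in its splitting $\mathcal P^s\oplus\mathcal P^u$ the unstable space consists of the polynomials with no terms of degree at most $l_0$. In suitable norms, for $p$ near $0$, $\mathcal M(p)$ preserves the cone $|Q^u|>|Q^s|$ and expands $|Q^u|$ there by a uniform factor greater than $1$. Forward orbits starting near $0$ stay near $0$, and $T$ is bounded along them. Hence $|T^u|\le|T^s|$ near $0$. Since $T^s$ is a linear function of $T'$, we get $|T|\le C|T'|$.

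Because $l_0<k$, the map $T'$ is $C^1$ and $\|\partial_zT'\|\le C|T|\le C|T'|$. Gr\"onwall's inequality and \eqref{eq:jet} give, uniformly for small $z$,
\[
|\phi(y,z)|\le C|T'(y,z)|\le C|T'(y,0)|=o(|y|).
\]
Thus $\phi$ and $D\phi$ vanish at $(0,z)$. (If $d=1$ there is no $y$, and $\phi=0$ near $0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rates}]
If $k=\infty$, then \eqref{eq:rates} means $c=n$, so (a) follows from Theorem~\ref{th:global}, while (b) follows from the finite cases. Let $k<\infty$, and use the coordinates of Lemma~\ref{lem:triangular}.

(a) Choose $b_j>\mu_j$ such that $\kappa_i\coloneqq a_i/b_j>k$ whenever $\lambda_i=\mu_j$, and put $\kappa=\min_i\kappa_i$. We first construct continuous $X_j$-valued maps $u_j(x_1,\dots,x_j)$ near $0$ such that
\begin{enumerate}
\item[(i)] $u_j\circ\Phi^t=e^{-b_jt}u_j$ for $t\ge0$;
\item[(ii)] $u_j$ is injective in $x_j$ when the other variables are fixed;
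\item[(iii)] off its zero set, $u_j$ is $C^k$ and $\|D^lu_j\|\le C|u_j|^{1-l}$ for $1\le l\le k$.
\end{enumerate}
For the inequality in (iii) it is enough to find, at each point, an $m$ with
\begin{equation}\label{eq:symbol}
\|D^lu_j\|\le Ce^{(l-1)b_jm}\qquad(0\le l\le k),
\end{equation}
because the case $l=0$ gives $e^{b_jm}\le C/|u_j|$.

If $\mu_j=0$, then $j=1$. The equation $\dot x_1=F_1(x_1)$ has dimension $c\ne5$ and is asymptotically stable, being a factor of the full system. Make it complete with a bump function, and let $u_1$ be its map \eqref{eq:hP} for the matrix $-b_1I$ and a diffeomorphism $P$. The derivation of \eqref{eq:decay}, with $\beta=b_1$, gives \eqref{eq:symbol}.

If $\mu_j>0$, write $y=(x_1,\dots,x_{j-1})$ and $z=x_j$. Cut off the nonlinear part of the $y$-equation by a function of $y$, and that of the $z$-equation by a function of $(y,z)$. The resulting $C^k$ flow $\Psi$ on $X_1\oplus\dots\oplus X_j$ still has an autonomous $y$-equation, and $\Psi^{-1}$ has bounded derivatives of orders $1,\dots,k$. With an adapted inner product and small enough supports, we have $\|D\Psi^{-1}\|\le e^{b_j}$, the $z$-equation is $\dot z=Jz$ for $|z|>\frac12$, and two solutions with the same $y$ satisfy
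\begin{equation}\label{eq:fiber}
\tfrac d{dt}|\Delta z|\le-\tfrac12\mu_j|\Delta z|.
\end{equation}
Orbits cross the cylinder $|z|=1$ transversely and at most once. Set
\[
u_j(\Psi^t(y,z))=e^{-b_jt}z\qquad(|z|=1,\ t\in\R),
\]
and set $u_j=0$ on the remaining orbits, which stay in $\{|z|<1\}$ for all time. As a point approaches one of these, its value of $t$ tends to $+\infty$. So $u_j$ is continuous, and it is $C^k$ where nonzero. Property (i) holds because orbits starting near $0$ do not reach the cutoff region.

Two points with the same $y$ and the same nonzero $u_j$ cross the cylinder at the same time and place, so they coincide. Two points with the same $y$ and $u_j=0$ have $\Delta z$ bounded in negative time, so they coincide by \eqref{eq:fiber}. This proves (ii). On $\{|z|>\frac12\}$, $u_j$ is a smooth function of $z$ alone. Hence Lemma~\ref{lem:growth}, with $G=\Psi^{-1}$, $\beta=b_j$, and $m=\lceil t\rceil$, gives \eqref{eq:symbol} on $\{|z|<1\}$.

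By (ii), the map $(u_1,\dots,u_d)$ is injective near $0$. Let $v_1,\dots,v_n$ be its components in orthonormal bases of $X_1,\dots,X_d$, and put $w_i=\operatorname{sgn}(v_i)|v_i|^{\kappa_i}$. Then $w_i\circ\Phi^t=e^{-a_it}w_i$. Where $0<|v_i|\le1$, property (iii) gives $\|D^lv_i\|\le C|v_i|^{1-l}$, and therefore
\begin{equation}\label{eq:w}
\|D^lw_i\|\le C|v_i|^{\kappa_i-l}\le C|w_i|^{1-l/\kappa}\qquad(1\le l\le k).
\end{equation}
By Lemma~\ref{lem:extend}, $w_i\in C^k$ near $0$, and \eqref{eq:w} also holds where $w_i=0$.

To pass from a diagonal matrix to $A$, regard $w^a=(w_i)_{a_i=a}$ as a map into $Y_a$. Let $q_a\colon Y_a\to Y_a$ be a conjugacy \eqref{eq:hP} from $-aI$ to $A|_{Y_a}$ that is $C^\infty$ off $0$. Differentiating $q_a(y)=e^{At}q_a(e^{at}y)$ and taking $e^{at}|y|=1$ gives $\|D^iq_a(y)\|\le C_\eps|y|^{1-i-\eps}$ for $0<|y|\le1$ and any $\eps>0$. Together with \eqref{eq:w}, this yields
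\[
\|D^l(q_a\circ w^a)\|\le C|w^a|^{1-\eps-l/\kappa}\qquad(1\le l\le k)
\]
near $0$, where $w^a\ne0$. Take $\eps<1-k/\kappa$. By Lemma~\ref{lem:extend}, $h_0=(q_a\circ w^a)_a$ is $C^k$. It is injective and satisfies \eqref{eq:conj} for $t\ge0$ on a positively invariant neighborhood of $x_*$.

Extend it to $B$ by $h=e^{-At}\circ h_0\circ\Phi^t$, with $t$ locally large enough. Then $h$ is $C^k$, injective, and satisfies \eqref{eq:conj}. It is open by invariance of domain. Its image is an invariant neighborhood of $0$, hence all of $\R^n$.

(b) Otherwise, by nonresonance, $a_i<k\lambda_i$ for some $i$. Let $\lambda_i=\mu_j$. The submanifold $W=\{x_1=\dots=x_{j-1}=0\}$ has dimension at least $n-i+1$, and orbits starting in $W$ near $0$ are $O(e^{-(\lambda_i-\eps)t})$ for every $\eps>0$. Let $\phi$ be the component of $h$ in $\bigoplus_{a\le a_i}Y_a$. For such a starting point $p$, \eqref{eq:jet} gives
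\[
|\phi(p)|=|e^{-At}\phi(\Phi^t(p))|\le Ce^{(a_i+\eps)t}e^{-k(\lambda_i-\eps)t},
\]
which tends to $0$ if $\eps$ is small. So $h$ maps an open subset of $W$ injectively into a subspace of dimension at most $n-i$, contrary to invariance of domain.
\end{proof}

Theorem~\ref{th:five} reduces to the following statement about $4$-manifolds. Part (a) iterates Quinn's smoothing away from a neighborhood of a $2$-complex. For $C^\infty$ homeomorphisms, (d) follows from the work of Scharlemann and Siebenmann \cite{SS74}, to whom the use of Sard's theorem is due.

\begin{Lem}\label{lem:four}
Let $L$ be a $C^\infty$ homotopy $4$-sphere.

\textup{(a)} Some homeomorphism $L\to\Sph^4$ is a local $C^\infty$-diffeomorphism off a compact set of Hausdorff dimension at most $2$.

\textup{(b)} If $L$ is invertible, some $C^\infty$ homeomorphism $L\to\Sph^4$ is a local diffeomorphism off one point.

\textup{(c)} If some homeomorphism $g\colon L\to\Sph^4$ is a local $C^1$-diffeomorphism off a compact set $Z$ with $\Haus^2(Z)=0$, then $L$ is invertible.

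\textup{(d)} If there is a $C^4$ homeomorphism $g\colon L\to\Sph^4$, then $L$ is invertible.
\end{Lem}

\begin{proof}
(a) We use Quinn's theorem \cite[Thm~2.2.2]{Qui82} (see \cite[\S5]{Gom05}): for $i=0,1$, a homeomorphism from $D^i\times\R^{4-i}$ onto a smooth manifold that is a diffeomorphism near the boundary is isotopic, relative to neighborhoods of the boundary and of the end, to one that is a diffeomorphism near $D^i\times\{0\}$.

For a homeomorphism $g\colon L\to\Sph^4$, let $S(g)$ be the set where it is not a local $C^\infty$-diffeomorphism. Let $O\supset S(g)$ be open, and let $\Gamma$ be a finite graph with straight edges in a chart. Then
\begin{itemize}
\item[($*$)] $g$ is a uniform limit of homeomorphisms $g'$ that agree with $g$ off a compact subset of $O$ and satisfy $S(g')\cap\Gamma=\emptyset$.
\end{itemize}
To see this, subdivide $\Gamma$ so finely that all edges meeting $S(g)$ lie in $O$. Apply Quinn's theorem in small disjoint balls about the vertices in $S(g)$, and then in thin disjoint tubes about the remaining parts of those edges. The changes are small because the handles are small and their images are preserved.

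Next let $Q$ be a compact subset of a chart $U\cong\R^4$ with coordinates $y_i$, and let $0<\eps<1$. We claim that $g$ can be changed within a compact subset of $O$, moving $g$ and $g^{-1}$ by less than $\eps$, so that the part of the singular set in $Q$ is covered by finitely many open balls with
\begin{equation}\label{eq:cover}
\textstyle\sum(\text{diameter})^{2+\eps}<\eps.
\end{equation}
Choose an open $O'\supset S(g)$ with $\overline{O'}\subset O$. Choose a smooth function $\chi$ with compact support in $O\cap U$ that equals $1$ near $\overline{O'}\cap Q$. Consider the closed cubes of the grid $\delta\mathbb Z^4$ that meet both $\overline{O'}$ and $Q$. For small $\delta$, $\chi=1$ on all of them. Apply ($*$) to $O'$ and the edges of these cubes to obtain $g'$.

The flow $\alpha^t$ of $\chi\sum_i\sin(2\pi y_i/\delta)\,\partial_{y_i}$ preserves every grid cube. On our cubes, it drives each coordinate not in $\delta\mathbb Z$ to $\delta(\mathbb Z+\frac12)$. By compactness, each point of $S(g')$ in these cubes has two coordinates at distance at least some fixed $\eta>0$ from $\delta\mathbb Z$. So for large $t$, the set $\alpha^t(S(g'))\cap Q$ lies in any prescribed neighborhood of a finite union of $2$-dimensional squares. That union has a cover satisfying \eqref{eq:cover}. Thus $g'\circ\alpha^{-t}$ proves the claim if $\delta$ is small and $g'$ is close to $g$.

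Cover $L$ by finitely many such sets $Q$, and list them as $Q_1,Q_2,\dots$, each infinitely often. Start with $O_0=L$ and a homeomorphism $g_0$ \cite{Fre82}. Obtain $g_j$ by applying the claim to $g_{j-1}$, $O_{j-1}$, $Q_j$, and $\eps=2^{-j}$. Then choose an open $O_j\supset S(g_j)$ such that $\overline{O_j}\subset O_{j-1}$ and the same balls cover $\overline{O_j}\cap Q_j$. The $g_j$ and their inverses converge uniformly, so the limit is a homeomorphism. Off $Z=\bigcap_j\overline{O_j}$ it agrees locally with some $g_j$ outside $\overline{O_j}$, so it is a local diffeomorphism there. By \eqref{eq:cover}, $\Haus^r(Z)=0$ for every $r>2$.

(b) Since $L\setminus\{p\}\cong\R^4$, there is a homeomorphism $g$ with $S(g)\subset\{p\}$. We flatten it by a standard device (cf.\ \cite[Lem.~6.3]{FP19}), in a chart $\R^4$ centered at $g(p)$. Let $\theta_i\colon[0,\infty)\to[0,1]$ be smooth, nondecreasing, $0$ near $0$, and $1$ on $[1/i,\infty)$. Each $\theta_i(|g|)g$ is smooth near $p$. Put $\theta=\sum_{i\ge1}\eps_i\theta_i$, where the $\eps_i>0$ sum to $1$ and decrease so fast that the series for $\theta(|g|)g$ converges in $C^\infty$ near $p$. The map $y\mapsto\theta(|y|)y$ is a homeomorphism, the identity for $|y|\ge1$, and a diffeomorphism off $0$. Compose it with $g$.

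(c) Take a self-indexing Morse function on $L$. The points whose descending gradient trajectories tend to critical points of index at least $2$ form a set $K$ that is a countable union of compact smooth discs of dimension at most $2$. By composing flows, construct a smooth family of diffeomorphisms $\alpha_\sigma$ of $L$, with $\sigma$ in a compact Euclidean ball, such that $\sigma\mapsto\alpha_\sigma(x)$ is a submersion for every $x$. Fix one of the discs. The parameters for which $\alpha_\sigma$ moves a given set of diameter $r$ to meet this disc have measure at most $Cr^2$. Since $\Haus^2(Z)=0$, almost every $\alpha_\sigma(Z)$ misses $K$.

The gradient flow carries such a compact set into the interior of the union of the $0$- and $1$-handles. This union can be shrunk into any neighborhood of a graph. In a simply connected $4$-manifold, general position isotopes any graph into a ball. Hence $Z$ lies in the interior of a smooth closed ball $D$. Now $g$ restricts to a $C^1$ embedding of $L\setminus\operatorname{int}D$ in $\Sph^4$, which can be approximated by a $C^\infty$ embedding.

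(d) Write $\Sph^4=\R^4\cup\{\infty\}$. Choose a large cube $Q$ and cut it by coordinate hyperplanes into small cubes, so that the preimage of each small cube, and that of $\Sph^4\setminus\operatorname{int}Q$, lies in a chart of $L$. Sard's theorem applies to $C^4$ maps from a $4$-manifold to $\R^i$ for all $i\ge1$. So after a small translation of the grid, $g$ is transverse to all its hyperplanes, including those bounding $Q$, and to their intersections.

For each box $R$ bounded by grid hyperplanes, $g^{-1}(R)$ is then a contractible $C^4$ manifold with corners. Homeomorphic differentiable $3$-manifolds are diffeomorphic \cite{Mun60}. So after corners are rounded, its boundary is a standard $3$-sphere and the preimage of each facet is a standard $3$-ball. Capping off gives an oriented homotopy sphere $[R]$, well defined by \cite{Cer68}. If a grid hyperplane cuts $R$ into $R_1$ and $R_2$, then $g^{-1}(R)$ is the boundary connected sum of their preimages, so $[R]=[R_1]\#[R_2]$. For a small cube, $[R]$ is invertible because $g^{-1}(R)$ embeds in $\R^4$. Hence $[Q]$ is invertible. For the same reason, so is the sphere $\Sigma$ obtained by capping off $g^{-1}(\Sph^4\setminus\operatorname{int}Q)$. Thus $L=[Q]\#\Sigma$ is invertible.
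\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
For (a) and (b), identify $E_A$ with $\Sph^4$ and take $P$ in \eqref{eq:hP} from the corresponding part of Lemma~\ref{lem:four}. Off $x_*$, the singular set of $h_P$ lies in a $C^1$ image of $\R\times S(P)$, and taking the product with $\R$ raises Hausdorff dimension by at most $1$.

For (c), let $\rho\colon\R^5\setminus\{0\}\to E_A$ be the smooth projection along orbits of $A$. Then $g=\rho\circ h|_L$ is a homeomorphism. It is a local diffeomorphism off $Z=S(h)\cap L$, since there $Dh$ is invertible and carries the flow direction to $\ker D\rho$. The set $S(h)\setminus\{x_*\}$ corresponds to $\R\times Z$. If $\Haus^3(S(h))=0$, then almost every slice $\{t\}\times Z$ is $\Haus^2$-null by Eilenberg's inequality \cite[2.10.25]{Fed69}, and Lemma~\ref{lem:four}(c) makes $L$ invertible. If $h$ is $C^4$ on a punctured neighborhood of $x_*$, choose $L$ inside it and apply Lemma~\ref{lem:four}(d).

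Finally, if $S(h)$ has dimension less than $1$, it contains no nonconstant orbit. Then $g$ is a diffeomorphism and $L$ is standard. Together with \eqref{eq:hP} and (a)--(c), this gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
If $c=0$, a small ellipsoid is a cross-section. Otherwise take coordinates $(x,z)\in\R^c\times\R^{5-c}$ along the center and stable subspaces, an adapted inner product, and a $C^1$ center manifold $z=w(x)$. The equation induced on it is asymptotically stable. Let $W\subset\R^c$ be a small sublevel set of a strict $C^\infty$ Lyapunov function for that equation. Since $c\le4$, $\partial W$ is diffeomorphic to $\Sph^{c-1}$.

As in the proof of Theorem~\ref{th:local}, $\zeta=z-w(x)$ satisfies $\dot\zeta=(J+o(1))\zeta$, where $J$ now acts on the stable subspace. So for small $\delta$, $f$ points strictly inward along both faces of $\{x\in W,\ |\zeta|\le\delta\}$. This remains true after replacing $w$ by a $C^1$-close $C^\infty$ map and rounding the corner. The resulting boundary meets every nonconstant orbit in $B$ once, transversely. Therefore $L$ is diffeomorphic to $\partial(W\times D^{5-c})$.

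If $c\le3$, then $W$ is a ball by the classical Schoenflies theorems, so $L$ is standard. If $c=4$, then $L$ is the double of $W$. This is $\Sigma\#(-\Sigma)$, where $\Sigma$ is $W$ capped off by a ball, and $\Sigma$ is invertible because $W\subset\R^4$.
\end{proof}

\section*{Additional Comments}

For finite $k$, Theorems~\ref{th:global} and \ref{th:five} give every asymptotically stable $C^k$ flow a $C^k$ linearizing homeomorphism for suitable $A$, unless $n=5$ and $L$ is noninvertible. This exception is necessary for $k\ge4$. We have not decided whether it is necessary for $k=1,2,3$. By \eqref{eq:hP} and the proof of Theorem~\ref{th:five}(c), that amounts to asking whether a noninvertible homotopy $4$-sphere can admit a $C^k$ homeomorphism onto $\Sph^4$. We also leave open the sharp form of Theorem~\ref{th:rates} when $c=5<n$.

One extra observable removes the exception. A small level set $L$ embeds in $\R^5$, and hence in $E_A$ for any Hurwitz $A\in\R^{6\times6}$. With $P$ such an embedding, \eqref{eq:hP} is a proper injective map $B\to\R^6$ satisfying \eqref{eq:conj}. It is $C^k$ when $a_1>k\lambda_5$, since the proof of Theorem~\ref{th:global}(a) does not use surjectivity. By contrast, no number of extra observables removes the obstruction in Remark~\ref{rem:infty}.

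\begin{thebibliography}{GSW99}

\bibitem[Cer68]{Cer68} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math., vol.~53, Springer, 1968.

\bibitem[Col65]{Col65} C.~Coleman, \emph{Local trajectory equivalence of differential systems}, Proc. Amer. Math. Soc. \textbf{16} (1965), 890--892; addendum, \textbf{17} (1966), 770.

\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FP19]{FP19} A.~Fathi and P.~Pageault, \emph{Smoothing Lyapunov functions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1677--1700.

\bibitem[Fre82]{Fre82} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gom05]{Gom05} R.~E. Gompf, \emph{Stein surfaces as open subsets of $\mathbb C^2$}, arXiv:math/0501509 (2005).

\bibitem[GSW99]{GSW99} L.~Gr\"une, E.~D. Sontag, and F.~R. Wirth, \emph{Asymptotic stability equals exponential stability, and ISS equals finite energy gain---if you twist your eyes}, Systems Control Lett. \textbf{38} (1999), 127--134.

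\bibitem[HPS77]{HPS77} M.~W. Hirsch, C.~C. Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math., vol.~583, Springer, 1977.

\bibitem[Jon25]{Jon25} W.~Jongeneel, \emph{A generalized global Hartman-Grobman theorem for asymptotically stable semiflows}, arXiv:2505.21401 (2025).

\bibitem[KL26]{KL26} F.~Kogelbauer and R.~de~la Llave, \emph{Existence and regularity of stable resonant spectral submanifolds and linearization maps}, arXiv:2609.18236 (2026).

\bibitem[KR21]{KR21} M.~D. Kvalheim and S.~Revzen, \emph{Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits}, Phys. D \textbf{425} (2021), 132959.

\bibitem[KS25]{KS25} M.~D. Kvalheim and E.~D. Sontag, \emph{Global linearization of asymptotically stable systems without hyperbolicity}, arXiv:2502.07708 (2025).

\bibitem[Kva25]{Kva25} M.~D. Kvalheim, \emph{Differential topology of the spaces of asymptotically stable vector fields and Lyapunov functions}, arXiv:2503.10828 (2025).

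\bibitem[LPX22]{LPX22} W.~Lu, M.~Pinto, and Y.-H. Xia, \emph{Higher regularity of homeomorphisms in the Hartman-Grobman theorem and a conjecture on its sharpness}, arXiv:2201.12945 (2022).

\bibitem[Maz59]{Maz59} B.~Mazur, \emph{On embeddings of spheres}, Bull. Amer. Math. Soc. \textbf{65} (1959), 59--65.

\bibitem[Mun60]{Mun60} J.~Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. \textbf{72} (1960), 521--554.

\bibitem[Ope26]{Ope26} OpenAI, \emph{Exotic four-spheres detected by Khovanov homology}, preprint, December 4, 2026.

\bibitem[Pal69]{Pal69} J.~Palis, \emph{On Morse-Smale dynamical systems}, Topology \textbf{8} (1969), 385--404.

\bibitem[Qui82]{Qui82} F.~Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem[Sho72]{Sho72} A.~N. Shoshitaishvili, \emph{Bifurcations of topological type at singular points of parametrized vector fields}, Funct. Anal. Appl. \textbf{6} (1972), 169--170.

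\bibitem[SS74]{SS74} M.~G. Scharlemann and L.~C. Siebenmann, \emph{The Hauptvermutung for $C^\infty$ homeomorphisms II. A proof valid for open 4-manifolds}, Compositio Math. \textbf{29} (1974), 253--264.

\bibitem[Ste57]{Ste57} S.~Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957), 809--824.

\bibitem[Ver26]{Ver26} A.~Verjovsky, \emph{Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids}, arXiv:2612.09805 (2026).

\bibitem[Wil69]{Wil69} F.~W. Wilson, Jr., \emph{Smoothing derivatives of functions and applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\bibitem[Zgl14]{Zgl14} P.~Zgliczy\'nski, \emph{Geometric proof of the Grobman-Hartman theorem}, arXiv:1405.6733 (2014).

\end{thebibliography}

\end{document}
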